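\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\Mo}{\mathcal M^{\circ}}
\newcommand{\A}{\mathcal A}
\newcommand{\Sg}{\mathcal S}
\newcommand{\Rr}{\mathcal R}
\newcommand{\one}{\mathbf 1}
\newcommand{\ep}{\varepsilon}
\newcommand{\leb}{\operatorname{Leb}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\len}{\operatorname{len}}

\begin{document}
\title[Ergodicity of falling balls]{Ergodicity of falling balls on an open set of masses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wojtkowski conjectured that $n$ elastic point masses falling on a floor form an ergodic system when the masses decrease upward. For every $n$, we prove the conjecture on an open set of masses and on an explicit one-parameter family. Both results follow from a local ergodic theorem whose only hypothesis is an almost everywhere transversality condition.
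\end{abstract}

\maketitle

We study $n$ point masses $m_1,\dots,m_n$, numbered from the bottom, which move on a vertical half-line under constant gravity. They collide elastically with each other, and the first one bounces on the floor. Wojtkowski \cite{W2} introduced this system and found an invariant cone field for it when the masses do not increase upward. His conjecture says that the system is then hyperbolic and ergodic, unless all the masses are equal. Our main result (Theorem \ref{th:main}) is that for every $n\ge3$ there is $\ep_n>0$ such that the system is ergodic whenever
\[
m_{i+1}\le\ep_n m_i\quad\text{for all }i,
\]
and that it is also ergodic for the masses
\[
m_i=\frac1{(i+a)(i+a+1)},\qquad a>-1.
\]
For instance, any number of balls with masses $\frac12,\frac16,\frac1{12},\frac1{20},\dots$ is ergodic.

The falling balls are a basic test case for the local ergodic theorem (LET) for symplectic maps with singularities, which is due to Liverani and Wojtkowski \cite{LW} and was extended by Del Magno and Markarian \cite{DM}. It gives ergodicity for $n=2$. For $n\ge3$ its alignment hypothesis fails at triple collisions \cite[Section 14.C]{LW}. Sim\'anyi proved hyperbolicity for $m_1>m_2\ge\dots\ge m_n$ \cite{S1}. Hofbauer-Tsiflakos obtained partial and conditional results on the other hypotheses of the LET \cite{HT1,HT2}. The strongest earlier result is Sim\'anyi's theorem that the system is ergodic for almost every decreasing mass vector \cite{S2,S3}. That statement does not decide any given mass vector. To our knowledge, neither an explicit ergodic example nor an open set of ergodic masses was known for any $n\ge3$. Our proof does not use \cite{S2,S3}.

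We do not prove the conjecture for all masses. For all $m_1>m_2\ge\dots\ge m_n$ we reduce it to a single condition, called T (Corollary \ref{co:erg}), and we verify this condition in the two cases above.

The proof of our LET follows the line that runs from Hopf's argument to Sinai and Chernov \cite{SC}. In particular, the counting of returns in the Tail Bound is taken from \cite{LW,DM}. The idea of replacing alignment by transversality is Chernov's \cite{C}, and it is also the basis of \cite{S2}. The explicit masses above are those for which the ball collisions generate a finite reflection group. Such masses are known from integrable particle systems \cite{H}, and a special mass ratio was used for three falling balls in \cite{HT1}.

Three further ingredients are needed. The first is an explicit positive quadratic form which is convex in time along every orbit (Lemma \ref{le:forms}). It gives the noncontraction property for all non-increasing masses. The second is a Hopf argument that crosses singularities which are not aligned (Subsection \ref{su:end}). The third is an estimate showing that, for rapidly decreasing masses, the fan of orbits leaving a triple collision can neither be stable nor focus at another singular collision (Section \ref{se:T}).

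Section \ref{se:basic} describes the system and its quadratic forms. Section \ref{se:suff} introduces Condition T and the sufficient points. Section \ref{se:let} states the LET and the main theorem, and derives ergodicity from the LET. Section \ref{se:proof} proves the LET, and Section \ref{se:T} verifies Condition T.

\section{Basic definitions}\label{se:basic}

Throughout, $n\ge3$, $d=n-1$ and $m_1>m_2\ge\dots\ge m_n>0$.

\subsection{Falling balls}
We give $\R^n$ the inner product $\langle a,b\rangle=\sum m_ia_ib_i$, and put $\one=(1,\dots,1)$. The configuration $q$ lies in the cone $0\le q_1\le\dots\le q_n$, whose walls are
\[
P_0=\{q_1=0\},\qquad P_i=\{q_i=q_{i+1}\}\quad(1\le i<n).
\]
Inside the cone, $\dot q=v$ and $\dot v=-\one$. At a \emph{collision of type $i$}, the configuration is in $P_i$, and $v$ is replaced by $R_iv$, where $R_i$ is the orthogonal reflection in $P_i$. The \emph{impact speed} $\ell$ is the value just before the collision of $-v_1$ if $i=0$, and of $v_i-v_{i+1}$ if $i\ge1$.

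Let $h_i=m_i(q_i+v_i^2/2)$. The phase space is $\M=\{\sum h_i=1\}$, and $\Mo$ consists of the states whose configuration is on no wall. The flow is $\Phi^t$, its vector field is $X=(v,-\one)$, and the Liouville measure is $\mu$. The scaling $(q,v,t)\mapsto(\lambda^2q,\lambda v,\lambda t)$ identifies all energy levels. The map $v\mapsto-v$ reverses time.

Two walls $P_i,P_j$ with $|i-j|\ge2$ involve different balls and are orthogonal. Adjacent walls meet in the \emph{corners} $K_i=P_i\cap P_{i+1}$. For $i\ge1$, the corner $K_i$ has an acute angle $\theta_i$ given by
\begin{equation}\label{eq:angle}
\cos^2\theta_i=\frac{m_im_{i+2}}{(m_i+m_{i+1})(m_{i+1}+m_{i+2})}.
\end{equation}

\begin{definition}
Let $K$ be the union of $K_0$ and of the corners $K_i$, $i\ge1$, with $\theta_i\ne\pi/3$. An orbit segment through a point of $\Mo$ is \emph{regular} if its configurations avoid $K$.
\end{definition}

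The walls through a point outside $K$ split into groups involving disjoint sets of balls. Each group is either $P_0$ alone, or a string of walls with consecutive angles $\pi/3$. Such a string bounds a chamber of a finite reflection group fixing $\one$, and the motion of its balls is a free fall folded into that chamber.

Hence $\Phi^t$ is an analytic local diffeomorphism at $x$ whenever $x,\Phi^tx\in\Mo$ and the segment between them is regular. A multiple collision on a regular orbit can be treated as a sequence of simple ones, in any order realized by nearby orbits. All impact speeds on a regular orbit are positive.

\begin{lemma}\label{le:count}\leavevmode
\begin{enumerate}
\item Let $\nu_1,\dots,\nu_k$ be unit vectors whose Gram matrix is at least $\lambda I$, $\lambda>0$. Suppose that a vector $v$ is repeatedly reflected in the hyperplanes $\nu_i^\perp$, each time with $\langle v,\nu_i\rangle<0$. Then the number of reflections is bounded in terms of $k$ and $\lambda$.
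\item A bounded regular orbit segment has finitely many collisions, even if it is not closed.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is classical \cite{Si}. We may assume that $v$ is a unit vector in the span of the $\nu_i$. Choose $e$ with $\langle e,\nu_i\rangle=1$ for all $i$ and $|e|^2\le k/\lambda$. Each reflection increases $\langle v,e\rangle$ by $|\Delta v|$, so $\sum|\Delta v|\le2|e|$. Consider a block of consecutive reflections that uses every $\nu_i$, and let $\sigma$ be its sum of $|\Delta v|$. At its start $|\langle v,\nu_i\rangle|\le\sigma$ for all $i$, so $\sigma^2\ge\lambda/k$. There are thus at most $2k/\lambda$ disjoint such blocks, and we conclude by induction on $k$.

For (2), suppose that collisions accumulate at a time $t_*$. By (1), applied in a freely falling frame, type $0$ occurs infinitely often. Let $k\le n$ be maximal such that the types $0,\dots,k-1$ all accumulate at $t_*$. Near $t_*$, the first $k$ balls have constant positive total energy. The bounded quantity $\sum_{l>j}m_lv_l$ changes only by gravity and by upward jumps at collisions of type $j$. So the impact speeds are summable, and the velocities converge at $t_*$. In the limit $q_1=\dots=q_k=0$ and $v_1=\dots=v_k=0$, a contradiction.
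\end{proof}

Along a flight between collisions, $h$ and the class of $v$ modulo $\one$ are constant, and they determine the flight. The flights thus form a bounded open semialgebraic set
\[
\A\subset\Bigl\{\sum h_i=1\Bigr\}\times\R^n/\R\one\cong\R^d\times\R^d .
\]
The collision map $F$ sends a flight to the next one. It is semialgebraic, and it preserves $\omega=\sum dh_i\wedge dv_i$ and the Lebesgue measure $\leb$. We normalize $\mu=\leb\times dt$.

\subsection{Quadratic forms}
For a vector $\xi=(\delta q,\delta v)$ tangent to $\M$, define
\begin{align*}
Q(\xi)&=\sum\delta h_i\,\delta v_i=\sum m_i(\delta q_i\,\delta v_i+v_i\,\delta v_i^2),\\
N(\xi)&=\sum m_i(\delta q_i^2+2q_i\,\delta v_i^2).
\end{align*}
The form $Q$ is Wojtkowski's. It has $X$ in its kernel, so it is defined on $\A$. The form $N$ is positive definite on $\Mo$, and $N\ge|\delta q|^2$ everywhere. Time reversal preserves $N$ and changes the sign of $Q$. Let
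\[
\alpha(\xi)=N(\xi,X)=\langle v,\delta q\rangle-2\langle q,\delta v\rangle .
\]
At a collision of type $i$, put $\delta\ell=\delta v_i-\delta v_{i+1}$ if $i\ge1$, and $\delta\ell=\delta h_1/(m_1\ell)$ if $i=0$. Finally, let
\[
c_0=m_1,\qquad c_i=\frac{m_im_{i+1}(m_i-m_{i+1})}{(m_i+m_{i+1})^2}\ge0 .
\]

\begin{lemma}\label{le:forms}
Let $\xi_t=D\Phi^t\xi$ along a regular orbit.
\begin{enumerate}
\item A collision of type $i\ge1$ applies $R_i$ to $\delta q$ and $\delta v$. A collision of type $0$ changes the sign of $\delta q_1$ and adds $2\delta\ell$ to $\delta v_1$.
\item $Q(\xi_t)$ is constant along flights, and increases by $2c_i\ell\,\delta\ell^2$ at a collision of type $i$.
\item $N(\xi_t)$ is continuous in $t$, and $\frac d{dt}N(\xi_t)=2Q(\xi_t)$.
\item $\alpha(\xi_t)$ is constant.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1) and (2) are from \cite{W2}. For $i\ge1$, Part (1) holds because $R_i$ commutes with free fall. For $i=0$, the collision is delayed by $\delta q_1/\ell$, which reverses $\delta q_1$. The conservation of $\delta h_1$ then gives the change of $\delta v_1$, and also that of $Q$.

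For $i\ge1$, write the entries $i,i+1$ of $v$ and of $\delta v$ as their weighted means plus deviations $u$ and $b$. The collision reverses $u$ and $b$. The only term of $Q$ that changes is $\sum m_lu_lb_l^2=-c_i\ell\,\delta\ell^2$, and it changes sign. This proves (2).

Along a flight, $\dot q=v$, $\delta\dot q=\delta v$ and $\delta\dot v=0$, so $\dot N=2Q$. Every collision preserves $|\delta q|$. A collision of type $i\ge1$ preserves $m_i\delta v_i^2+m_{i+1}\delta v_{i+1}^2$, and there $q_i=q_{i+1}$. A collision of type $0$ changes $\delta v_1$, but there $q_1=0$. This proves (3). Polarizing (3) against the invariant vector $X$ gives (4).
\end{proof}

We identify the tangent spaces of $\A$ with the invariant spaces $\ker\alpha$.

\section{Singular states, sufficient points and hyperbolicity}\label{se:suff}

\begin{definition}
Let $\Sg$ be the set of states $y=(q,v)$ such that $q$ lies in a corner $K_i\subset K$ and on no third wall, and $v$ points strictly into the cone. The \emph{fan vector} at $y$ is $w=(0,\delta v)$, where $\delta v\neq0$ is orthogonal to $K_i$ and to $v$. We write $w_t=D\Phi^tw$.
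\end{definition}

The set $\Sg$ is a manifold of dimension $2d-1$. The vector $w$ is unique up to a factor, it is tangent to $\Sg$, and $\alpha(w)=0$. Over $K_0$ we have $0<v_1<v_2$, and so
\begin{equation}\label{eq:floor}
Q(w)=m_1v_1\delta v_1^2+m_2v_2\delta v_2^2>0 .
\end{equation}
Over the other corners, $Q(w)$ takes both signs.

Let $\Rr^-\subset\Mo$ be the union of the maximal regular orbit segments issuing from $\Sg$, and let $\Rr^+$ be its time reversal. Each is an injectively immersed hypersurface tangent to $X$. The vector $w$ is $\omega$-orthogonal to $T\Sg$ and to $X$. Therefore $w_t$ spans the characteristic line of $\Rr^-$ in $\A$, that is, the $\omega$-orthogonal complement of its tangent space. The orbits that leave $K$ through a state outside $\Sg$ lie in countably many submanifolds of codimension at least two. In particular, almost every orbit is regular.

\begin{definition}[Condition T]
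For almost every $y\in\Sg$, the orbit of $y$ is regular on $(0,\infty)$, and $Q(w_t)>0$ for some $t>0$.
\end{definition}

\begin{definition}
A point $x\in\Mo$ is \emph{forward sufficient} if there is a regular segment from $x$ to some $\Phi^tx\in\Mo$, $t>0$, such that $Q\circ D\Phi^t-Q$ is positive definite on $\ker\alpha$. \emph{Backward sufficient} points are defined by time reversal. A point with both properties is \emph{sufficient}.
\end{definition}

The next lemma follows Sim\'anyi's analysis of neutral vectors \cite{S1}.

\begin{lemma}\label{le:neutral}
There is a countable set $\mathcal E$ of nonzero vectors orthogonal to $\one$ with the following property. If $(q,v)\in\Mo$ has a regular forward orbit and is not forward sufficient, then for some $e\in\mathcal E$ we have $\langle e,v\rangle=0$ and $Q(D\Phi^t(e,0))=0$ for all $t\ge0$.
\end{lemma}

\begin{proof}
The forms $Q\circ D\Phi^t-Q$ are nonnegative and increase with $t$, so they have a common null vector $\xi\ne0$ in $\ker\alpha$. For this vector, $\delta\ell=0$ at every collision that is not between equal masses. Relabel the balls so that equal masses pass through each other. Then each ball keeps its $\delta v_l$ forever. Each ball other than the first collides with a heavier one, since otherwise its velocity would tend to $-\infty$. Hence $\delta v$ is a multiple of $\one$.

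After subtracting a multiple of $X$, we get $\xi_t=(e(t),0)$ with $e(t)\perp\one$. In the original labels, $e(t)$ is reflected by $R_i$ at each collision of type $i$, and $e_1(t)=0$ at each collision of type $0$. The initial vectors with these properties form a nonzero subspace, which is determined by a finite initial part of the sequence of types. Choosing one nonzero vector in each subspace that arises in this way defines $\mathcal E$. For such a vector, $\langle e(t),v(t)\rangle$ is constant. It is the derivative of the bounded function $\langle e(t),q(t)\rangle$, so it vanishes.
\end{proof}

\begin{proposition}\label{pr:ansatz}
Assume Condition T. For almost every $y\in\Sg$, every point of $\Mo$ on the orbit of $y$ is forward sufficient. In particular, this orbit contains sufficient points.
\end{proposition}

\begin{proof}
Otherwise Lemma \ref{le:neutral} applies, with the same $e$, on a subset of positive area of a sheet of $\Rr^-$. At almost every point of this subset, the sheet is tangent to $\{\langle e,v\rangle=0\}$. The characteristic line of this hypersurface is spanned by $(e,0)$. Thus $Q(w_t)=0$ for all large $t$, against Condition T.
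\end{proof}

By Lemma \ref{le:neutral}, almost every point is sufficient. By Wojtkowski's criterion \cite{W1,W2}, the Lyapunov exponents of $F$ are nonzero almost everywhere. This is the theorem of \cite{S1}. Since $F$ is semialgebraic, the \L ojasiewicz inequality bounds the first two derivatives of $F^{\pm1}$ by a negative power of the distance to a semialgebraic set of codimension one. The $r$-neighborhood of that set has measure $O(r)$. So the Katok--Strelcyn theory \cite{KS} applies, and gives the following.

\begin{proposition}\label{pr:ks}
Almost every $x\in\A$ has a local unstable manifold $V^u(x)$. It is a $d$-dimensional disc depending measurably on $x$, and $F^{-1}$ maps its germ at $x$ into $V^u(F^{-1}x)$. All the maps $F^{-k}$ are smooth on it, and contract its tangent vectors exponentially. The same holds for the local stable manifolds $V^s(x)$ with time reversed. Both families are absolutely continuous:
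\begin{enumerate}
\item a set of full measure contains almost every point of $V^u(x)$, for almost every $x$;
\item if the manifolds $V^s(x)$, for $x$ in a set of positive measure, meet a smooth $d$-disc transversally, then the intersection points have positive volume in that disc.
\end{enumerate}
\end{proposition}

The tangent spaces of $V^u(x)$ are Lagrangian, because $\omega$ is invariant. On them $Q\ge0$ at all times, because $Q$ is monotone and tends to zero in the past. Likewise $Q\le0$ on the stable manifolds.

\section{Local Ergodic Theorem}\label{se:let}

\begin{theorem}[LET]\label{th:let}
Assume Condition T. Every sufficient point has a neighborhood contained (mod $0$) in one ergodic component of the flow.
\end{theorem}

The proof is in Section \ref{se:proof}. Global ergodicity needs no further hypothesis.

\begin{corollary}\label{co:erg}
If $m_1>m_2\ge\dots\ge m_n$ and Condition T holds, then the flow is ergodic.
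\end{corollary}

\begin{proof}
Let $f$ be the indicator of an invariant set. Let $\Omega\subset\Mo$ be the open set of points near which $f$ is almost everywhere constant. It contains every point joined to a sufficient point by a regular segment. By Lemma \ref{le:neutral}, Proposition \ref{pr:ansatz} and time reversal,
\[
\Mo\setminus\Omega\subset Z\cup\bigcup_{e\in\mathcal E}\{\langle e,v\rangle=0\},
\]
where $Z$ has zero $(2n-2)$-dimensional Hausdorff measure.

The map $(q,v)\mapsto v$ fibers $\Mo$ over the ball $|v|^2<2$, and its fibers are open simplices of dimension $n-1$. By the coarea inequality, almost every fiber meets $\Mo\setminus\Omega$ in a closed set of zero $(n-2)$-dimensional measure. Such a set does not disconnect the fiber. Hence $f(q,v)=g(v)$ almost everywhere, for some function $g$.

Invariance along flights shows that the distributional derivative of $g$ in the direction $\one$ is zero. Invariance at collisions then gives $g\circ R_i=g$ for all $i$. So the directions in which the derivative of $g$ vanishes form a subspace that contains $\one$ and is invariant under all the $R_i$. It contains $\one-R_0\one$, which is a multiple of the first coordinate vector. Applying $R_1,R_2,\dots$ in turn, we get all the coordinate vectors. Thus $g$ is constant.
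\end{proof}

\begin{theorem}\label{th:main}
For every $n\ge3$ there is $\ep_n>0$ such that Condition T holds, and the system of $n$ falling balls is ergodic, in each of the following cases:
\begin{enumerate}[\rm(a)]
\item $m_{i+1}\le\ep_nm_i$ for $1\le i<n$;
\item $m_i=1/((i+a)(i+a+1))$ for $1\le i\le n$, where $a>-1$.
\end{enumerate}
\end{theorem}

The proof is in Section \ref{se:T}. It gives an effective but very small $\ep_n$. We first compare Condition T with the hypotheses L1--L4 of \cite{DM}.

\subsubsection*{\bf L1 (Regularity)}
We do not use the global regularity of the singular sets. Only compact smooth pieces of $\Rr^\pm$ enter the proof.

\subsubsection*{\bf L2 (Alignment)}
Alignment prescribes the sign of $Q$ on the characteristic lines at the points under study. Condition T asks for this sign only almost everywhere, and only at some later time.

\subsubsection*{\bf L3 and L4 (Ansatz and Contraction)}
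These are not assumed. They are replaced by Proposition \ref{pr:ansatz} and by Lemma \ref{le:forms}(3).

\section{Proof of the local ergodic theorem}\label{se:proof}

We state the intermediate results for unstable manifolds. Their stable versions follow by time reversal.

\subsection{Reference neighborhood}
Let $x_0$ be sufficient. Take a small ball $U\subset\A$ centered at the flight of $x_0$. Identify it with a disc through $x_0$ transversal to the flow, and thicken it to a flow box with compact closure in $\Mo$. If the box is small, there are $T,c>0$ such that all its orbits are regular on $[-T,T]$, and
\[
Q(\xi)-Q(\xi_{-T})\ge cN(\xi),\qquad Q(\xi_T)-Q(\xi)\ge cN(\xi)
\]
for every $\xi\in\ker\alpha$ based in the box. In the box, $N$ is comparable to the squared Euclidean norm of $\A$. So there is $\lambda_0<1$ such that
\begin{equation}\label{eq:cone}
Q(\xi_{-T})\ge0\quad\Longrightarrow\quad Q(\xi)\ge cN(\xi)\ \text{ and }\ Q(\xi_{-T})\le\lambda_0Q(\xi).
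\end{equation}
Let $U'$ be the concentric ball of half the radius. A \emph{visit} is a time at which an orbit crosses $U'$. In this section, $C$ denotes constants that depend only on the system and on the box.

Call a curve $\gamma$ in the box \emph{$t$-unstable} if it is tangent to $\ker\alpha$, its orbits are regular on $[-t,0]$, and $Q(D\Phi^{-t}\gamma')\ge0$. For $0\le s\le t$, put
\[
\len_s\gamma=\int N(D\Phi^{-s}\gamma')^{1/2}.
\]
By Lemma \ref{le:forms}, this quantity does not increase with $s$. It bounds the length of the configuration curve of $\Phi^{-s}\gamma$. If one point of $\Phi^{-s}\gamma$ lies in a given compact subset of $\Mo$ and $\len_0\gamma$ is small, then $\Phi^{-s}\gamma$ has diameter $O(\len_0\gamma)$ in $\Mo$.

\begin{lemma}\label{le:contract}
There is $\lambda<1$ with the following property. Let $\gamma$ be a sufficiently short $t$-unstable curve starting at $x\in U'$, and suppose that $x$ has $k$ visits in $[-t,0)$. Then $\len_t\gamma\le C\lambda^k\len_0\gamma$.
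\end{lemma}

\begin{proof}
At each visit of $x$, the whole image of $\gamma$ is in the box. The time between visits is bounded below. So we can select at least $k/C-C$ visits in $[-t+T,0]$ that are $T$ apart. By \eqref{eq:cone}, going backward from each selected visit to the previous one multiplies $Q$ by at most $\lambda_0$. At the earliest one $N\le Q/c$, and before it $N$ is no larger.
\end{proof}

\subsection{Size of the unstable manifolds}
\begin{definition}
An \emph{unstable graph of size $\delta$} at $x\in U'$ is a smooth graph
\[
\{h=\varphi(v):|v-v(x)|\le\delta\}\subset U
\]
through $x$, which the flow carries backward, along regular segments, into some $V^u(F^{-k}x)$. Let $Y^u_\delta$ be the set of points of $U'$ that have no such graph.
\end{definition}

By \eqref{eq:cone}, the maps $\varphi$ satisfy $|D\varphi|\le C$ and $D\varphi\ge C^{-1}$ as quadratic forms. For stable graphs, the same holds for $-\varphi$.

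\begin{lemma}\label{le:cut}
Let $\delta$ be small. For almost every $x\in Y^u_\delta$, there are $t\ge T$ and a $t$-unstable curve $\gamma:[0,1)\to\Mo$ starting at $x$, such that $\len_0\gamma\le C\delta$ and the backward orbit of the endpoint $x'=\gamma(1^-)$ first reaches $K$ at time $-t$.
\end{lemma}

\begin{proof}
By recurrence, there are $\rho>0$ and infinitely many past visits of $x$ at which the local unstable manifold has inner radius at least $\rho$. Choose one, say the $k$th, at time $-t_k$, with $\lambda^k$ much smaller than $\rho$. Let $V$ be the local unstable manifold there.

The image of $V$ is a graph near $x$. Suppose that it has been continued as a graph over the open ball of radius $\delta'\le\delta$. Over each radius of that ball there is a curve in the graph, of length at most $C\delta$. Slide it along the flow to make it tangent to $\ker\alpha$. The result is a $t_k$-unstable curve $\gamma$. By Lemma \ref{le:contract}, its image in $V$ stays within distance $\rho/2$ of the center.

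If the endpoint of $\gamma$ has a regular orbit on $[-t_k,0]$, then $\Phi^{-t_k}$ is a local diffeomorphism there, and by \eqref{eq:cone} the graph continues past this endpoint. If this always happened, the graph would reach size $\delta$. So some endpoint reaches $K$.
\end{proof}

\subsection{Passage near a corner}
Call a state $z_0=(q_0,v_0)$ over $K$ \emph{generic} if $q_0$ lies on exactly two walls $P_i,P_{i+1}$, and $gv_0$ is transversal to both for every $g$ in the group generated by $R_i,R_{i+1}$. Almost every state over $K$ is generic.

\begin{lemma}\label{le:pass}
Let $z_0$ be generic. There are $0<s<T/2$ and finitely many states $y_j=(q_0,g_jv_0)\in\Sg$, with $\Phi^sy_j\in\Mo$, such that the following hold.
\begin{enumerate}
\item If $z\to z_0$ along states with regular forward orbits, then $\Phi^sz$ accumulates only at the points $\Phi^sy_j$.
\item Suppose that a sequence of orbits leave $K$ at times tending to $0$, are then regular up to time $s$, and converge at time $s$ to $\Phi^sy_j$. Then they eventually leave $K$ through states of $\Sg$, and these states converge to $y_j$.
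\end{enumerate}
\end{lemma}

\begin{proof}
Let $k_0$ be the bound of Lemma \ref{le:count}(1) for the two walls. For words $g$ of length at most $2k_0+2$, both normal components of $gv_0$ exceed some $2b>0$ in modulus. Take $s$ so small that in time $2s$ gravity changes the velocity by less than $b/4$, and no third wall is reached.

For $z$ near $z_0$, the velocity stays within $b$ of $gv_0$, where $g$ is the product of the reflections made so far. So there are at most $k_0$ collisions in $[0,s]$, and both normal velocities are always at least $b$ in modulus. From a state at distance $\rho$ from $K$, the next collision, if there is one, comes within time $\rho/b$. By induction, all the collisions occur in a time that tends to zero as $z\to z_0$. The rest of the segment is a free fall, whose initial velocity must point into the cone. This proves (1).

The same bounds on the normal velocities hold along the orbits in (2), followed backward from time $s$. The flight that starts in $K$ starts on both walls. Its normal velocities cannot change sign, so it cannot end on either wall. These orbits are therefore free falls up to time $s$, and (2) follows.
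\end{proof}

\subsection{Tail Bound}
A \emph{compact piece} of $\Rr^-\cap U$ is a subset that is compact in the topology of the immersed hypersurface. Its $\delta$-neighborhood has measure $O(\delta)$. Since the immersion is injective, near any point of $\Rr^-\cap U$ a compact piece is contained in the sheet through that point.

\begin{proposition}[Tail Bound]\label{pr:tail}
There is $C_0\ge1$ such that for every $\ep>0$ there is a compact piece $\Gamma^-$ of $\Rr^-\cap U$ with
\[
\leb\{x\in Y^u_\delta:\dist(x,\Gamma^-)>C_0\delta\}\le\ep\delta
\]
for all sufficiently small $\delta$.
\end{proposition}

\begin{proof}
Let $B(r)=\{\dist(q,K)\le r\}\subset\M$. Up to a constant, $\mu$ is the product of $(1-\langle q,\one\rangle)^{(n-2)/2}dq$ and the uniform measure on directions. Hence, as $r\to0$, the measures $r^{-2}\mu|_{B(r)}$ converge weakly to a finite absolutely continuous measure $\nu$ on the states over $K$.

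We use the following count. Let $B\subset\M$ be measurable and let $k\ge0$. The points of $U'$ whose orbit spends time at least $r$ in $B$, between the $k$th and the $(k+1)$st past visits, have measure at most $\mu(B)/r$. Indeed, the return map to $U'$ preserves $\leb$, and the orbit segments between visits are disjoint. Now speeds are bounded, so an orbit that is in $B(r)$ at time $-t$ is in $B(Cr)$ throughout $[-t,-t+r]$. For small $r$, this interval contains no visit. Therefore, for each $k$,
\begin{equation}\label{eq:flux}
\leb\{x\in U':\Phi^{-t}x\in B(r)\text{ for some }t\text{ with }k\text{ visits in }[-t,0)\}\le Cr .
\end{equation}

Attach to almost every $x\in Y^u_\delta$ the objects $t,\gamma,x'$ of Lemma \ref{le:cut}, and the number $k$ of its visits in $[-t,0)$. By Lemma \ref{le:contract},
\[
\Phi^{-t}x\in B(\len_t\gamma)\subset B(r_k),\qquad r_k=C\lambda^k\delta .
\]
Say that $x$ \emph{passes through} a set $O$ if its orbit meets $O$ during $[-t,-t+r_k]$.

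Fix $\eta>0$. By Proposition \ref{pr:ansatz}, there is a compact set $Z$ of generic states, whose complement has $\nu$-measure less than $\eta$, with the following property. For $z_0\in Z$, each $y_j$ of Lemma \ref{le:pass} has a regular forward orbit, and $\Phi^sy_j$ is forward sufficient. We now choose two neighborhoods of $Z$.

If $x$ passes close to $z_0\in Z$ and $\delta$ is small, then after a further time $s$ the whole image of $\gamma$ is close to one of the points $\Phi^sy_j$. We use the forward sufficiency of these points, the compactness of $Z$ and the monotonicity of $N$. They give an open set $O_1\supset Z$ and constants $b,s_1>0$ such that, if $x$ passes through $O_1$, then
\[
Q(D\Phi^{-\sigma}\gamma')\ge b\,N(D\Phi^{-t}\gamma')\qquad\text{for }0\le\sigma\le t-s_1 .
\]
Integrating $\dot N=2Q$, we get $N(\gamma')\ge2b(t-s_1)N(D\Phi^{-t}\gamma')$. So there is $M$ such that
\begin{equation}\label{eq:late}
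\len_t\gamma\le\eta\delta\qquad\text{if $x$ passes through $O_1$ and $t\ge M$.}
\end{equation}

Each $y_j$ has a compact neighborhood in $\Sg$ whose orbits are regular on $(0,M+1]$. By Lemma \ref{le:pass} and compactness, there are an open set $O_2$ with $Z\subset O_2\subset O_1$, and a finite union $\Sg'$ of such neighborhoods, with the following property. If $x$ passes through $O_2$ and $\delta$ is small, then the orbit of $x'$ leaves $K$ through a state of $\Sg'$. Fix a closed ball in $U$ containing $\overline{U'}$ in its interior. Let $\Gamma^-$ be the set of points where the orbits of $\Sg'$ cross this ball up to time $M+1$. It is a compact piece. If $x$ passes through $O_2$ and $t<M$, then the projection of $x'$ to $U$ lies in $\Gamma^-$. In this case $\dist(x,\Gamma^-)\le C_0\delta$, where $C_0$ depends only on the box.

Fix an integer $k_1$. The remaining points $x$ fall into three classes.
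\begin{enumerate}[(i)]
\item $k\ge k_1$. By \eqref{eq:flux}, they have measure at most $C\lambda^{k_1}\delta$.
\item $k<k_1$, and $x$ does not pass through $O_2$. For small $r$ we have $\mu(B(r)\setminus O_2)\le\eta r^2$. By the count above, these points have measure at most $Ck_1\eta\delta$.
\item $k<k_1$, $x$ passes through $O_2$, and $t\ge M$. By \eqref{eq:late} and \eqref{eq:flux}, they have measure at most $Ck_1\eta\delta$.
\end{enumerate}
The constants $C$ do not depend on $k_1$ or $\eta$. It remains to choose first $k_1$ large and then $\eta$ small.
\end{proof}

\subsection{The Hopf argument}
Let $f$ be the indicator of an invariant set, regarded as a function on $U$.

\begin{lemma}\label{le:hopf}\leavevmode
\begin{enumerate}
\item There is $0<\kappa_0<1/2$ such that an unstable and a stable graph over balls of radius $\delta$ intersect, provided that their central points are at distance at most $\kappa_0\delta$.
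\item Let $A^u,A^s\subset U'$ have positive measure. Suppose that each point of $A^u$ has an unstable graph, each point of $A^s$ has a stable graph, and each of the former meets each of the latter. Then $f$ is almost everywhere constant on $A^u\cup A^s$.
\end{enumerate}
\end{lemma}

\begin{proof}
The difference of the two graph maps is defined on a ball of radius $\delta/2$. It is $O(\kappa_0\delta)$ at the center, and its derivative is at least $C^{-1}$. For small $\kappa_0$ it points outward on the boundary, so it has a zero. This proves (1).

For (2), take a countable dense family in $C_c(\Mo)$. There is an invariant set $\Lambda$ of full measure on which the forward and backward Birkhoff averages of these functions agree and determine $f$. By Lemma \ref{le:contract} and recurrence, the backward averages are constant on the unstable graph of almost every point. The same holds for the forward averages on stable graphs.

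By Proposition \ref{pr:ks}(1), for almost every $x\in A^u\cap\Lambda$, almost every point of its graph $W$ lies in $\Lambda$. Let $A\subset A^s\cap\Lambda$ have positive measure. The stable graphs of the points of $A$ meet $W$ transversally, in a set of positive volume. To see the last assertion, note that countably many local diffeomorphisms induced by the flow carry these intersection points into local stable manifolds, and apply Proposition \ref{pr:ks}(2). So some intersection point lies in $\Lambda$, and $f(x)$ is a value of $f$ on $A$. Since $A$ is arbitrary, (2) follows.
\end{proof}

\subsection{Conclusion of the proof}\label{su:end}
We show that the distributional derivative $Df$ vanishes in $U'$. Then every invariant set has zero or full measure in $U'$, which proves Theorem \ref{th:let}.

\begin{lemma}\label{le:bv}
The function $f$ has bounded variation in $U'$, and the measure $|Df|$ is concentrated on $\Rr^-\cup\Rr^+$.
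\end{lemma}

\begin{proof}
Put $Y_\delta=Y^u_\delta\cup Y^s_\delta$. By Lemma \ref{le:hopf}, in each ball of diameter $\kappa_0\delta$ the function $f$ is almost everywhere constant outside $Y_\delta$. So for open sets $O\Subset O'\subset U'$, small $\delta$ and $|b|=\kappa_0\delta/2$,
\[
\int_O|f(x+b)-f(x)|\,dx\le2\leb(Y_\delta\cap O').
\]
By the Tail Bound, $\leb(Y_\delta)=O(\delta)$, so $f$ has bounded variation. Taking $O'$ at positive distance from $\Gamma^-\cup\Gamma^+$, we get $|Df|(U'\setminus(\Gamma^-\cup\Gamma^+))\le C\ep$. Now let $\ep\to0$.
\end{proof}

\begin{lemma}
The measure $|Df|$ vanishes on $\Rr^-\cup\Rr^+$.
\end{lemma}

\begin{proof}
By time reversal, it is enough to consider a small sheet $\Sigma$ of $\Rr^-\cap U'$. Let $\varrho$ be the signed distance to $\Sigma$. A function of bounded variation has one-sided approximate limits at almost every point of a smooth hypersurface. The restriction of $|Df|$ to the hypersurface is the area weighted by the size of the jump \cite[Theorem 3.77]{AFP}.

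Suppose that $|Df|(\Sigma)>0$. After changing the sign of $\varrho$ if necessary, Egorov's theorem gives a compact set $J\subset\Sigma$ of positive area such that
\begin{equation}\label{eq:jump}
\leb\{x\in B(y,r):f(x)\ne1_{\{\varrho>0\}}(x)\}=o(r^{2d})\quad\text{uniformly in }y\in J .
\end{equation}
Here $B(y,r)$ is a ball in $U$. We may assume that all points of $J$ lie on orbits as in Condition T.

Near each $y\in J$, the stable graphs are uniformly transversal to $\Sigma$. Otherwise some limit of their tangent spaces would be a Lagrangian subspace of $T_y\Sigma$. This subspace would contain the characteristic line, and $Q$ would be nonpositive on it at all future times. That contradicts Condition T. After shrinking $J$, we therefore have $0<\kappa\le1$ such that, near $J$, the gradient of $\varrho$ along every stable graph has norm at least $\kappa$.

Put $L=4/\kappa$, $\delta=Lr$ and $\delta'=r/(4C_0)$. Given $\ep>0$, take $\Gamma^\pm$ from the Tail Bound. The set $J$ is disjoint from $\Gamma^+$, because its forward orbits are regular. Near $J$, the set $\Gamma^-$ is contained in $\Sigma$. Let
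\[
Y=\{x\in Y^s_\delta:\dist(x,\Gamma^+)>C_0\delta\}\cup\{x\in Y^u_{\delta'}:\dist(x,\Gamma^-)>C_0\delta'\}.
\]
For small $r$ we have $\leb(Y)\le2\ep Lr$. By Fubini's theorem, there is $y\in J$ with
\begin{equation}\label{eq:few}
\leb(Y\cap B(y,2Lr))\le C_J\,\ep\,r^{2d},
\end{equation}
where $C_J$ does not depend on $\ep$ or $r$. Choose $\ep$ small, and then $r$ small. By \eqref{eq:jump} and \eqref{eq:few}, every ball of diameter $\kappa_0\delta'$ in $B(y,2Lr)$ then contains a set of positive measure that avoids $Y$, and on which $f=1_{\{\varrho>0\}}$.

In particular, there is a set of positive measure of points $x\in B(y,r)$ with $\varrho(x)>0$ and $f(x)=1$ that have stable graphs of size $\delta$. From such a point, follow the gradient of $-\varrho$ inside its graph. Within length $2r/\kappa=\delta/2$ we reach a point where $\varrho=-r$. Around this point, the graph extends over a ball of radius $\delta/2\ge\delta'$. For $x$ in a subset $A^s$ of positive measure, these points lie in a single ball $B'$ of diameter $\kappa_0\delta'$. We have
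\[
B'\subset B(y,2Lr)\cap\{\varrho<-r/2\}.
\]
So $B'$ is at distance more than $C_0\delta'$ from $\Gamma^-$. It therefore contains a set $A^u$ of positive measure on which $f=0$, and whose points have unstable graphs of size $\delta'$. This contradicts Lemma \ref{le:hopf}.
\end{proof}

The two lemmas give $Df=0$, and Theorem \ref{th:let} is proved.

\section{Proof of the transversality condition}\label{se:T}

\subsection{The fan estimate}
Let $s_l=(v_l^2+2q_l)^{1/2}$. This is constant along flights. For the fan vector $w=(0,\delta v)$ at a state of $\Sg$ over $K_i$, define
\[
\beta(w)=|\delta v|^2\max_{l\le i}s_l\quad\text{if }i\ge1,\qquad\beta(w)=0\quad\text{if }i=0 .
\]
For $i\ge1$ we have $-s_i\le v_i<v_{i+1}<v_{i+2}$. Together with \eqref{eq:floor}, this gives in all cases
\begin{equation}\label{eq:beta}
Q(w)\ge-\beta(w).
\end{equation}

\begin{proposition}\label{pr:fan}
There is $\ep_n>0$ such that the following holds if $m_{l+1}\le\ep_nm_l$ for all $l$. Let $y\in\Sg$ lie over $K_i$ with $i\ge1$, and let $0<t_1\le\infty$. Suppose that on $(0,t_1)$ the orbit of $y$ is regular and $Q(w_t)\le\beta(w)$. Then $t_1<\infty$, and the component $\delta q$ of $w_t$ does not tend to zero as $t\uparrow t_1$.
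\end{proposition}

The reason is that a light ball keeps the size of its velocity variation through any bounded number of collisions. The difficulty is that the lowest balls may have very little energy, and may then collide arbitrarily often. Steps 1 and 2 find a level above which the number of collisions is bounded.

\begin{proof}
Write $\ep=\ep_n$. In this proof, all constants depend only on $n$, and $\ep$ is small compared with them. By \eqref{eq:angle}, all the corners belong to $K$. Put
\[
p_l=\sqrt{m_l}\,\delta v_l,\qquad z_l=\sqrt{m_l}\,\delta q_l .
\]
By rescaling the orbit and $w$, we may assume that $\max_{l\le i}s_l=1$ and $\sum p_l^2=1$ at time $0$. The total energy is then arbitrary, and $-1\le Q(w_t)\le1$. Since $c_l\ge m_{l+1}/2$, Lemma \ref{le:forms} gives
\begin{equation}\label{eq:budget}
\sum m_{l+1}\,\ell\,\delta\ell^2\le2 ,
\end{equation}
where the sum is over all collisions in $(0,t_1)$, and $l$ is the type.

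At time $0$, only $p_i,p_{i+1},p_{i+2}$ can be nonzero, and $\sum\sqrt{m_l}\,p_l=0$. So $|p_i|\le2\sqrt\ep$, and there is $r\in\{i+1,i+2\}$ with $p_r(0)^2\ge1/3$. From $Q(w)=\sum v_lp_l^2\le1$ and $v_i\ge-1$ we get $v_r(0)\le6$. Hence $s_l(0)\le7$ for all $l\le r$.

A collision of type $l\ge0$ increases $v_{l+1}$ by an amount between $\ell$ and $2\ell$. If $l\ge1$, it decreases $v_l$ by at most $2\ep\ell$. Let $\tau$ be the supremum of the times $t<t_1$ such that the impact speeds of type $r-1$ in $(0,t]$ sum to at most $10$. For $t<\tau$ we have $v_r(t)\le26-t$. Since $q_r(0)\le1/2$ and $q_r\ge0$, it follows that $\tau\le53$.

\smallskip
\emph{Step 1: the energies of the lower balls.}
Let $A_l$ be the sum of the impact speeds of type $l$ in $(0,\tau)$, and let $A=\max_{l<r}A_l$. These numbers are finite, and $A_{r-1}\le10$. Let $S_l=\sup_{(0,\tau)}s_l$, and put $S_0=0$. For $1\le l<r$, adding up the changes of $v_l$ gives
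\begin{equation}\label{eq:A}
A_{l-1}\le2S_l+53+2\ep A .
\end{equation}
At a collision, $s_l^2$ changes by $(v_l^+-v_l^-)(v_l^++v_l^-)$. At a collision of type $l-1$, the second factor equals $v_{l-1}^++v_{l-1}^-$ if $l\ge2$, and it is zero if $l=1$. So the total variation of $s_l^2$ on $(0,\tau)$ satisfies
\[
\operatorname{Var}(s_l^2)\le4S_{l-1}A_{l-1}+4\ep S_lA .
\]
Also $S_l^2\le49+\operatorname{Var}(s_l^2)$. By induction on $l$, these inequalities give $S_l\le C(1+\ep A)$. Then \eqref{eq:A} gives $A\le C(1+\ep A)$, so $A\le C$ for small $\ep$. Thus there is $C_1\ge1$ with
\begin{equation}\label{eq:var}
\operatorname{Var}(s_l^2)\le C_1(S_{l-1}+\ep)\qquad(1\le l<r).
\end{equation}

\smallskip
\emph{Step 2: a level with few collisions.}
Define $\vartheta_0=1$ and $\vartheta_{k+1}=\vartheta_k^2/(8C_1)$, and assume that $\ep\le\vartheta_n$. Some $l_0\le i$ has $S_{l_0}\ge1$. Descending from $l_0$ and using $S_0=0$, we find $j=l_0-k\ge1$ with
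\[
S_j\ge\vartheta_k,\qquad S_{j-1}<\vartheta_{k+1}.
\]
Put $\vartheta=\vartheta_k$. By \eqref{eq:var}, $s_j^2\ge3\vartheta^2/4$ throughout $(0,\tau)$.

Consider a collision of type $j-1$ in $(0,\tau)$, and regard the floor as a ball $0$ at rest. Just before and just after it, $|v_{j-1}|\le\vartheta/8$ and $2q_j\le\vartheta^2/64$. So $|v_j|\ge3\vartheta/4$, with $v_j$ negative before the collision and positive after it. In particular $\ell\ge\vartheta/2$. There are therefore at most $2A/\vartheta\le C$ such collisions. Any two of them are at least $\vartheta/2$ apart in time, because collisions of type $j$ decrease $v_j$ by at most $2\ep A$ in total.

Between collisions of type $j-1$, the balls $j,\dots,n$ are free in a falling frame. By \eqref{eq:angle}, the Gram matrix of their wall normals is at least $I/2$. By Lemma \ref{le:count}(1), there are at most $C$ collisions of types $\ge j-1$ in $(0,\tau)$.

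\smallskip
\emph{Step 3: the velocity variations.}
Let $p=(p_j,\dots,p_n)$ and $z=(z_j,\dots,z_n)$, with Euclidean norms. Along flights, $\dot z=p$ and $\dot p=0$. A collision of type $l\ge j$ applies the same orthogonal map to $p$ and to $z$. This map acts only on the entries $l,l+1$, where it equals $\operatorname{diag}(1,-1)+O(\sqrt\ep)$.

A collision of type $j-1$ changes $p_j$ by at most $2\sqrt{m_j}\,|\delta\ell|$. By \eqref{eq:budget} and $\ell\ge\vartheta/2$, this is at most $C$. Hence $|p|\le C$ on $(0,\tau)$.

Let $\sigma(t)=\pm1$ start at $1$ and change sign at each collision of type $r-1$. Since $r>j$ and the number of collisions is bounded,
\begin{equation}\label{eq:p}
\sigma(t)p_r(t)=p_r(0)+O(\sqrt\ep)\qquad(0<t<\tau).
\end{equation}
So just before every collision of type $r-1$ in $(0,\tau]\cap(0,t_1)$,
\[
\sqrt{m_r}\,|\delta\ell|\ge|p_r|-\sqrt\ep\,|p_{r-1}|\ge1/2 .
\]
If $\tau<t_1$, the impact speeds of these collisions sum to more than $10$. They then contribute more than $10/4$ to \eqref{eq:budget}, which is impossible. Thus $t_1=\tau\le53$.

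\smallskip
\emph{Step 4: the position variations.}
We claim that $|z|\le Ct_1$ on $(0,t_1)$. We have $N(w)=2q_i(0)\le1$ and $\dot N\le2$, so $|z|^2\le N\le107$. This proves the claim if $t_1\ge\vartheta/2$.

If $t_1<\vartheta/2$, there is at most one collision of type $j-1$. Before it, the variations of the balls below $j$ are zero, because $j\le i$. So this collision multiplies $z_j$ by a number of modulus at most one. The claim then follows from $z(0)=0$ and $|p|\le C$.

Consequently, each of the boundedly many jumps of $\sigma z_r$ is $O(\sqrt\ep\,t_1)$. Integrating \eqref{eq:p}, we obtain
\[
\lim_{t\uparrow t_1}\sigma(t)z_r(t)=t_1\bigl(p_r(0)+O(\sqrt\ep)\bigr)\ne0 .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}
In case (b), $m_i+m_{i+1}=2/((i+a)(i+a+2))$, and \eqref{eq:angle} gives $\theta_i=\pi/3$ for all $i\ge1$. So $K=K_0$ in that case.

We first show that almost every $y\in\Sg$ has a regular forward orbit. Suppose not. By Lemma \ref{le:count}(2), a subset of $\Sg$ of positive measure reaches $K$ again after one fixed finite sequence of collisions. This subset is semialgebraic, and so is the injective map that takes $y$ to its state of arrival. By comparing dimensions, we see that this map takes some open subset of $\Sg$ diffeomorphically onto an open subset of the time reversal of $\Sg$.

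Along these orbits, a sheet of $\Rr^-$ coincides with a sheet of $\Rr^+$, so their characteristic lines agree. Fan vectors lie in $\ker\alpha$, which is invariant. Hence, at the time $t_1$ of arrival, $w_{t_1}$ is the time reversal of a fan vector $w'$. In particular, its component $\delta q$ is zero. By \eqref{eq:beta},
\[
-\beta(w)\le Q(w)\le Q(w_{t_1})=-Q(w')\le\beta(w').
\]
By \eqref{eq:floor}, the two ends cannot both lie over $K_0$. This is already a contradiction in case (b). In case (a), we reverse time if necessary, so that $\beta(w)\ge\beta(w')$. Then $\beta(w)>0$, so the orbit starts over some $K_i$ with $i\ge1$. Moreover $Q(w_t)\le\beta(w)$ on $(0,t_1)$. This contradicts Proposition \ref{pr:fan}.

Now let $y\in\Sg$ have a regular forward orbit. If $y$ lies over $K_0$, then $Q(w_t)>0$ for all $t$, by \eqref{eq:floor}. Otherwise we are in case (a), and Proposition \ref{pr:fan} with $t_1=\infty$ shows that $Q(w_t)>\beta(w)>0$ for some $t$. So Condition T holds, and the flow is ergodic by Corollary \ref{co:erg}. \qed

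\end{document}
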